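\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hs}{\heartsuit}
\newcommand{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Spec}{Spec}
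\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\LSym}{LSym}

\title{Representability of Derived Stacks without Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A derived stack is expected to be geometric exactly when it is nilcomplete, has an obstruction theory, and has a geometric truncation. Savage formulated this criterion in representability contexts, where base change along the distinguished morphisms preserves discreteness. We remove that hypothesis and determine the topologies for which the criterion is valid. For a deformation invariant class of locally formally smooth morphisms, it holds if and only if covers lift along square-zero extensions and along the inclusion of the truncation. The cotangent complex is needed only at discrete points. The theorem applies to all connective affines of any derived algebraic context with the homotopy Zariski topology, in particular to Ind-Banach algebras over any Banach ring. It also applies to the analytic stacks of Clausen and Scholze.
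\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A derived moduli problem usually extends a classical one which is already understood. One would like to deduce that the derived problem is geometric from the classical statement and a calculation in deformation theory. This paper asks in which geometries that deduction is valid.

\subsection*{Earlier Representability Theorems}

In derived algebraic geometry, a stack is $n$-geometric if and only if its truncation is $n$-geometric, it has an obstruction theory, and it is nilcomplete. This criterion is due to Lurie and to To\"en and Vezzosi \cite[Theorem C.0.9]{TV}; see also \cite[Section 18.1]{SAG}. Pridham \cite{Pri} showed that the deformation-theoretic hypotheses can largely be tested over discrete rings. Porta and Yu \cite[Theorem 7.1]{PY} proved the criterion for derived complex and non-archimedean analytic stacks. Criteria of Artin type, such as the recent rigid analytic one of Mikami \cite[Theorem 3.33]{Mik}, concern the complementary question of when a classical stack is geometric.

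The most general version that we know of is Savage's \cite[Theorem 5.6.1]{Sav}, which is applied in \cite{Sav2}. It is set in a derived algebraic context in the sense of Raksit \cite{Rak}, with a category $\cA$ of affines, a topology $\tau$ and a class $\bP$ of morphisms. These data must form a \emph{representability context} \cite[Definition 5.3.1]{Sav}. Among other things, the base change of a $\bP$-morphism to a discrete affine must be discrete, and the inclusion of the discrete affines must be continuous. An infinitesimal characterisation of $n$-$\bP$-morphisms of stacks is also assumed for every $n$.

\subsection*{Non-Flat Covers}

The first two of these requirements are flatness conditions, and they are restrictive in analytic geometry. A localisation of a discrete Ind-Banach algebra \cite{BKK} or of a discrete analytic ring \cite{Sch} can have higher homotopy. Truncation then fails to commute with localisation, and the truncation of a stack need not be a stack (Example \ref{ex:nonflat}). In \cite{Sav} this is avoided by restricting to Stein algebras and imposing transversality on covers. The introduction of \cite{Sav} also notes that no representability theorem was available for analytic rings.

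\subsection*{A Representability Theorem and its Converse}

In Section \ref{sec:contexts} we fix the notion of a \emph{geometry} $(\cA,\bM,\tau,\bP)$. Its affines are taken either from an arbitrary derived algebraic context or from analytic rings. The truncation $t_0\cF$ is the restriction of $\cF$ to discrete affines, and its geometricity is defined as usual by atlases, with no sheafification.

In Section \ref{sec:obstruction} we study obstruction theories and a weaker notion, \emph{obstruction theories along the heart}, for which a cotangent complex is required only at discrete points.

In Section \ref{sec:smooth} we introduce \emph{smooth geometries}. In these, $\bP$-morphisms are locally formally smooth, and membership of a formally smooth morphism in $\bP$ is detected on its truncation. We say that \emph{covers lift} if, up to refinement, they extend along square-zero extensions and along the maps $t_0X\to X$. All of these conditions involve affines only. The main results are proved in Section \ref{sec:rep}.

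\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $\cF$ be a stack in a smooth geometry in which covers lift, and let $n\geq -1$. The following are equivalent.
\begin{enumerate}
\item $\cF$ is $n$-geometric.
\item $t_0\cF$ is $n$-geometric, and $\cF$ is nilcomplete and has an obstruction theory.
\item $t_0\cF$ is $n$-geometric, and $\cF$ is nilcomplete and has an obstruction theory along the heart.
\end{enumerate}
\end{introthm}

Nothing is assumed about flatness, strongness, continuity or finiteness of covers. The one remaining hypothesis on the topology is optimal.

\begin{introthm}[Theorem \ref{thm:converse}]\label{thm:B}
Consider a smooth geometry in which formally smooth $\bP$-morphisms extend to $\bP$-morphisms along square-zero extensions. The equivalence of (1) and (2) holds for all stacks and all $n$ if and only if it holds for $n=0$, if and only if covers lift.
\end{introthm}

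We use several known ideas. Building an atlas along its Postnikov tower is the method of \cite[Appendix C]{TV}, followed also in \cite{PY} and \cite{Sav}. Obtaining the cotangent complex from the loop stack is from \cite[Proposition 1.4.2.7]{TV}. The main new step is Proposition \ref{prop:charts}. Without flatness, a chart of $t_0\cF$ is not known to be formally smooth even in the classical sense, and vanishing of obstructions cannot be checked locally on the truncation. We show that a refinement of the chart can nevertheless be lifted, by comparing it with a versal square-zero extension of itself.

\subsection*{Applications}

Section \ref{sec:examples} verifies the hypotheses in three situations.
\begin{itemize}
\item The canonical topology on formally smooth morphisms (Corollary \ref{cor:canonical}).
\item The finite homotopy monomorphism topology on \emph{all} connective affines of \emph{any} derived algebraic context (Corollary \ref{cor:hm}). The corresponding result \cite[Corollary 6.6.7]{Sav} is conditional on four hypotheses, one of which already fails for simplicial commutative algebras over a field.
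\item Analytic stacks, for any topology generated by $!$-covers of formally smooth local models (Corollary \ref{cor:analytic}). This includes rational covers of solid affinoids.
\end{itemize}
We do not treat classes $\bP$ which are not locally formally smooth, such as the class of all flat morphisms.

\section*{Notation}

Grading is homological, and \emph{discrete} means concentrated in degree $0$. Tensor products are derived, and for analytic rings they are completed. We write $[L,M]=\pi_0\Map(L,M)$ and $\Ext^i(L,N)=[L,N[i]]$. For $Y=\Spec B\to X=\Spec A$ and an $A$-module $L$, we put $L|_Y=B\otimes_AL$. We also put $X_{\leq k}=\Spec A_{\leq k}$, $t_0X=X_{\leq 0}$ and $X[M]=\Spec(A\oplus M)$. Presheaves take values in spaces of a sufficiently large universe.

\section{Derived Geometry Contexts}\label{sec:contexts}

\subsection{Rings and Square-Zero Extensions}

Throughout, $\cR$ is the $\infty$-category of algebras over a fixed base ring $R$ in one of two settings:
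\begin{itemize}
\item the connective derived commutative algebras $\mathbf{DAlg}^{cn}(\cC)$ of a derived algebraic context $(\cC,\cC_{\geq0},\cC_{\leq0},\cC^0)$ \cite[Section 4.2]{Rak};
\item analytic rings, recalled in Appendix \ref{app:analytic}, with $\Mod_A$ the category of complete modules.
\end{itemize}
Each $A\in\cR$ has a connective cotangent complex $\LL_A=\LL_{A/R}$. It corepresents derivations, that is, sections $d$ of $A\oplus M\to A$. Let $s$ be the zero derivation. For $M$ a $1$-connective module, the \emph{square-zero extension} $A'=A\oplus_d\Omega M$ is the pullback
\begin{equation}\label{eq:sqz}
\begin{tikzcd}
A'\ar[r]\ar[d]&A\ar[d,"d"]\\
A\ar[r,"s"]&A\oplus M.
\end{tikzcd}
\end{equation}
The following facts are proved in Appendix \ref{app}.

\begin{prop}\label{prop:rings}\leavevmode
\begin{enumerate}
\item Postnikov towers converge in $\cR$ and in $\Mod_A$, and $\Mod_A^\hs\simeq\Mod_{\pi_0A}^\hs$. A tower $(A_k)$ in $\cR$ with $(A_{k+1})_{\leq k}\simeq A_k$ is the Postnikov tower of its limit.
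\item The square \eqref{eq:sqz} is a pullback of modules. Its base change along any $A'\to B'$ is a square of the same form, for the ring $B=B'\otimes_{A'}A$ and the module $B\otimes_AM$.
\item If $A\to B$ is an equivalence on $\pi_0$ and has $m$-connective cofibre, $m\geq2$, then $\LL_{B/A}$ is $m$-connective.
\item If $M$ is $m$-connective, $m\geq 2$, then the map $\LL_{A/A'}\to M$ classified by \eqref{eq:sqz} has $(m+2)$-connective fibre.
\item $A_{\leq k+1}\to A_{\leq k}$ is a square-zero extension with $M=\pi_{k+1}(A)[k+2]$.
\end{enumerate}
\end{prop}

\subsection{Geometries}

\begin{defn}\label{def:geometry}
A \emph{geometry} $(\cA,\bM,\tau,\bP)$ consists of the following.
\begin{enumerate}
\item A full subcategory $\cA\subseteq\cR^{op}$ of \emph{affines}, closed under finite limits, such that $X\in\cA$ if and only if $X_{\leq k}\in\cA$ for all $k$.
\item For each $X=\Spec A\in\cA$, a stable full subcategory $\bM_X\subseteq\Mod_A$ of bounded below modules, containing $\LL_A$ and all $\pi_k(A)$. These subcategories are closed under retracts, truncations and base change, and $\bM_X^\hs=\bM_{t_0X}^\hs$. Square-zero extensions of $X$ with $M\in\bM_X$ lie in $\cA$.
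\item A pre-topology $\tau$ on $\cA$ for which representable presheaves are stacks.
\item A class $\bP$ of morphisms in $\cA$, stable under composition and base change, containing the equivalences and the members of $\tau$-covers.
\end{enumerate}
A \emph{thickening} is either a square-zero extension $X\to X'$ as in (2), or a map $t_0X'\to X'$ with $X'\in\cA$.
\end{defn}

\begin{remark}
This follows \cite[Definitions 3.6.1, 3.6.2 and 4.5.2]{Sav}. We have made explicit the closure properties under finite limits, square-zero extensions and homotopy modules. They are used there for diagonals, in Definition 4.3.2, and in the proof of Theorem 5.6.1. For us a \emph{stack} is a presheaf satisfying \v{C}ech descent, so our results apply in particular to the hypercomplete stacks of \cite{Sav}.
\end{remark}

We fix a geometry from now on. Modules on $X$ are understood to lie in $\bM_X$.

\subsection{Geometric Presheaves}

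A family $\{\cG_i\to\cF\}$ of maps of presheaves is \emph{covering} if every map $X\to\cF$ from an affine lifts to some $\cG_i$ on each member of a $\tau$-cover of $X$. The usual definition of geometricity \cite[Section 1.3.3]{TV} makes sense for presheaves.

\begin{defn}
A presheaf is \emph{$(-1)$-geometric} if it is affine. A map $\cG\to\cF$ is \emph{$n$-representable} if $\cG\times_\cF X$ is $n$-geometric for every affine $X\to\cF$. It is in $(-1)$-$\bP$ if it is $(-1)$-representable and each $\cG\times_\cF X\to X$ is in $\bP$. For $n\geq0$:
\begin{enumerate}
\item an \emph{$n$-atlas} is a covering family of $(n-1)$-$\bP$-maps $U_i\to\cF$ from affines;
\item $\cF$ is \emph{$n$-geometric} if it has an $n$-atlas and an $(n-1)$-representable diagonal;
\item $\cG\to\cF$ is in $n$-$\bP$ if it is $n$-representable and each $\cG\times_\cF X$ has an $n$-atlas whose members map to $X$ by $\bP$-morphisms.
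\end{enumerate}
\end{defn}

Let $\cA^\hs\subseteq\cA$ be the discrete affines. Its finite limits are the truncations of those in $\cA$. Let $\tau^\hs$ be the pre-topology generated by the truncations of $\tau$-covers, and let $\bP^\hs$ be the class of finite composites of truncations of $\bP$-morphisms. This class is stable under base change in $\cA^\hs$ and contains the members of $\tau^\hs$-covers. Geometric presheaves on $\cA^\hs$ are defined as above, using $\tau^\hs$ and $\bP^\hs$. We put $t_0\cF=\cF|_{\cA^\hs}$.

\begin{lem}\label{lem:formal}\leavevmode
\begin{enumerate}
\item If $V\to U$ is in $\bP$ and $U\to\cF$ is in $n$-$\bP$, then $V\to\cF$ is in $n$-$\bP$. In particular, replacing the members of an atlas by covers gives an atlas. The same holds on $\cA^\hs$.
\item The functor $t_0$ preserves $n$-geometric presheaves and sends $n$-$\bP$ to $n$-$\bP^\hs$.
\end{enumerate}
\end{lem}

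\begin{proof}
(1) If $\cG'\to\cG$ is $(-1)$-representable and $\cG$ is $n$-geometric, then so is $\cG'$, by induction on $n$. Indeed, an atlas pulls back to an atlas, and the diagonal of $\cG'$ is the $(-1)$-representable map $\cG'\to\cG'\times_\cG\cG'$ followed by an $(n-1)$-representable map. Apply this to $V\times_\cF X\to U\times_\cF X$.

(2) The functor $t_0$ preserves limits, affines and covering families. For $X$ discrete, $t_0\cG\times_{t_0\cF}X=t_0(\cG\times_\cF X)$. The claim follows by induction on $n$.
\end{proof}

\section{Obstruction Theories}\label{sec:obstruction}

\subsection{Unobstructed Modules}

Our categories of modules need not have enough projectives. We use the following substitute, which resembles the weight decompositions of Bondarko \cite{Bon}.

\begin{defn}
A module $L\in\bM_X$ is \emph{unobstructed} if $\Ext^i(L|_Z,N)=0$ for all $i\geq1$, all $Z\to X$ with $Z\in\cA^\hs$, and all $N\in\bM_Z^\hs$. For $m\geq1$, it is \emph{$m$-approximable} if there is a cofibre sequence $S\to L\to Q$ in $\bM_X$ with $S$ unobstructed and $Q$ $m$-connective. A map $V\to X$ in $\cA$ is \emph{formally smooth} if $\LL_{V/X}$ is unobstructed.
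\end{defn}

\begin{lem}\label{lem:unob}
Unobstructed modules are stable under base change, extensions, retracts and fibres. A module $L$ is unobstructed if and only if $L|_{t_0X}$ is. In that case $[L,M]=0$ for every $1$-connective $M\in\bM_X$.
\end{lem}

\begin{proof}
Only the last claim needs an argument. The space $\Map(L,M)$ is the limit of the spaces $\Map(L,\tau_{\leq j}M)$. The successive fibres $\Map(L,\pi_j(M)[j])$, $j\geq 1$, are connected. So every stage is connected and the transition maps are surjective on $\pi_1$. Hence the limit is connected.
\end{proof}

\begin{lem}\label{lem:approx}\leavevmode
\begin{enumerate}
\item The $m$-approximable modules are stable under base change and extensions.
\item The fibre of a map from a $1$-approximable module to a $2$-approximable module is $1$-approximable.
\item If $L$ is $1$-approximable, there is a map $\xi:L\to N_0[1]$, with $N_0\in\bM_X^\hs$, through which every map $L\to N[1]$ factors. Here $N\in\bM_Z^\hs$ for any discrete affine $Z\to X$.
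\item $L$ is $2$-approximable if and only if it is $1$-approximable and $\Ext^1(L,N)=0$ for all $N\in\bM_X^\hs$.
\end{enumerate}
\end{lem}

\begin{proof}
Base change is clear. Let $S_i\to L_i\to Q_i$, $i=1,2$, be approximations. By Lemma \ref{lem:unob}, any map $L_1[-1]\to L_2$ lifts to $S_1[-1]\to S_2$, and taking cofibres proves (1). Likewise any map $L_1\to L_2$ lifts to $S_1\to S_2$, and taking fibres proves (2). In (3), a map $L\to N[1]$ vanishes on $S$, so it factors through $\xi:L\to Q\to\pi_1(Q)[1]$.

The forward implication in (4) is clear. For the converse, write $L$ as the cofibre of $g:E\to S$, with $E$ connective and $S$ unobstructed. Since $\Ext^1(L,\pi_0E)=0$, the map $E\to\pi_0E$ extends over $S$. Thus $\tau_{\leq0}(g)$ has a retraction $r:\tau_{\leq0}S\to\pi_0E$. By Lemma \ref{lem:unob}, the ring map $[S,S]\to[\tau_{\leq0}S,\tau_{\leq0}S]$ is bijective. So $\tau_{\leq0}(g)r$ lifts to an idempotent of $S$, which splits by \cite[Proposition 3.2]{BN}.

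We obtain $S\simeq S'\oplus S''$, where $S''$ is connective and $E\to S''$ is an isomorphism on $\pi_0$. The fibre $E'$ of $E\to S''$ is connective, so $[S'',E'[1]]=0$ and $E\simeq E'\oplus S''$. It follows that $\pi_0E'=0$. The cofibre of $S'\to L$ is $E'[1]$, which is $2$-connective.
\end{proof}

\subsection{Obstruction Theories along the Heart}

Let $\cF$ be a presheaf on $\cA$ and let $x:X\to\cF$ be a point. For connective $M\in\bM_X$, let $\Der_\cF(x,M)$ be the fibre of $\cF(X[M])\to\cF(X)$ over $x$. A \emph{cotangent complex at $x$} is a module $\LL_{\cF,x}\in\bM_X$ corepresenting this functor. It is unique and functorial in $\cF$ \cite[Section 3.7]{Sav}. For $g:Y\to X$, the maps $Y[M|_Y]\to X[M]$ induce a map $\LL_{\cF,xg}\to\LL_{\cF,x}|_Y$ whenever both sides exist. We call the cotangent complexes \emph{compatible} with $g$ if it is an equivalence.

\begin{defn}[{cf.\ \cite[Definitions 4.1.1 and 4.5.3]{Sav}}]
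A presheaf $\cF$ is \emph{infinitesimally cartesian} if it sends every square \eqref{eq:sqz} with $M\in\bM_{\Spec A}$ to a pullback. It has an \emph{obstruction theory} if, in addition, it has cotangent complexes at all points, compatible with all maps. It is \emph{nilcomplete} if $\cF(X)\to\widehat\cF(X):=\varprojlim_k\cF(X_{\leq k})$ is an equivalence for all $X$.
\end{defn}

Let $Y$ be an affine, $Y_0=t_0Y$, $N\in\bM_Y^\hs$ and $j\geq1$. A derivation $d$ on $Y$ with values in $N[j]$ is the same as a map $Y_0[N[j]]\to Y$ under $Y_0$. The associated square-zero extension $Y'$ is the pushout in $\cA$
\begin{equation}\label{eq:heart}
\begin{tikzcd}
{Y_0[N[j]]}\ar[r,"d"]\ar[d,"s"']&Y\ar[d]\\
Y_0\ar[r]&Y'.
\end{tikzcd}
\end{equation}

\begin{defn}
A presheaf $\cF$ has an \emph{obstruction theory along the heart} if
\begin{enumerate}
\item it has cotangent complexes at all points $X\to\cF$ with $X\in\cA^\hs$, compatible with maps in $\cA^\hs$;
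\item it sends the squares \eqref{eq:heart} with $Y$ truncated to pullbacks.
\end{enumerate}
\end{defn}

Affines have all these properties, and each property is preserved by finite limits of presheaves. For $\cG\to\cF$ and a point $y:Y\to\cG$, we write $\LL_{\cG/\cF}|_Y$ for the cofibre of $\LL_{\cF,y}\to\LL_{\cG,y}$. The transitivity sequence and the base change formula follow formally.

\begin{lem}\label{lem:weak}
A presheaf with an obstruction theory has one along the heart.
\end{lem}

\begin{proof}
Put $M=N[j]$. Compatibility with $Y_0\to Y$ gives $\cF(Y[M])\simeq\cF(Y)\times_{\cF(Y_0)}\cF(Y_0[M])$. Hence $\cF(Y)\simeq\cF(Y[M])\times_{\cF(Y_0[M])}\cF(Y_0)$ via the zero derivations. Paste this pullback with the image of \eqref{eq:sqz}.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\cG\to\cF$ be a map of presheaves with obstruction theories along the heart. Consider the fibre of
\[
\widehat\cG(X)\longrightarrow\cG(t_0X)\times_{\cF(t_0X)}\widehat\cF(X)
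\]
over a point $(y,x)$, and let $L=\LL_{\cG/\cF}|_{t_0X}$ be taken at $y$. The fibre is non-empty if $L$ is unobstructed, and contractible if $L=0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:rings}(5), each step $Y\to Y'$ of the Postnikov tower of $X$ fits in a square \eqref{eq:heart}. So $\cG(Y')\to\cG(Y)\times_{\cF(Y)}\cF(Y')$ is a base change of
\[
\cG(Y_0)\longrightarrow\cG(Y_0[N[j]])\times_{\cF(Y_0[N[j]])}\cF(Y_0).
\]
This is a section of the restriction map to $\cG(Y_0)$, whose fibre over $y$ is $\Map(L,N[j])$. The space of lifts at each step is therefore a space of paths between two points of $\Map(L,N[j])$. That mapping space is connected in the first case and contractible in the second.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\cF$ have an obstruction theory along the heart, let $Y\to\cF$ be a map from a truncated affine, and let $\xi:\LL_{Y/\cF}|_{Y_0}\to N[j]$ with $N\in\bM_Y^\hs$ and $j\geq1$. There is a square-zero extension $Y\to Y'$ over $\cF$, as in \eqref{eq:heart}, such that $\xi$ factors as
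\[
\LL_{Y/\cF}|_{Y_0}\longrightarrow\LL_{Y/Y'}|_{Y_0}\xrightarrow{\ \theta\ }N[j].
\]
In particular $\xi$ vanishes on $\LL_{Y'/\cF}|_{Y_0}$. If $j\geq2$, then $\fib(\theta)$ is $(j+2)$-connective.
\end{lem}

\begin{proof}
By definition, $\xi$ amounts to a commutative square under $Y_0$ of the shape \eqref{eq:heart}, with $\cF$ in place of $Y'$. Let $Y'$ be the pushout in $\cA$. Since $\cF$ sends \eqref{eq:heart} to a pullback, the square $\xi$ is the composite of \eqref{eq:heart} with a map $Y'\to\cF$. Taking $\theta$ to be the map classified by \eqref{eq:heart} gives the factorisation.

The map $\theta$ is the composite $\LL_{Y/Y'}|_{Y_0}\to N[j]|_{Y_0}\to N[j]$. For $j\geq 2$ the first arrow has $(j+2)$-connective fibre by Proposition \ref{prop:rings}(4). The second has a section over $Y=\Spec A$ with cofibre $(\tau_{\geq1}A)[1]\otimes_AN[j]$, so its fibre is also $(j+2)$-connective.
\end{proof}

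\subsection{Lifting a Chart}

\begin{defn}
Let $\cF$ have an obstruction theory along the heart. A map $U\to\cF$ from a discrete affine is \emph{presmooth} if $\LL_{U/\cF}$ is $2$-approximable.
\end{defn}

Presmooth maps are stable under composition, by Lemma \ref{lem:approx}(1).

\begin{prop}\label{prop:thicken}
Let $\cF$ be nilcomplete with an obstruction theory along the heart. Every presmooth map $U_0\to\cF$ extends to a map $U\to\cF$ from an affine with $t_0U=U_0$ and with $\LL_{U/\cF}|_{U_0}$ unobstructed. If $\LL_{U_0/\cF}$ is $2$-connective, we can arrange that $\LL_{U/\cF}|_{U_0}=0$.
\end{prop}

\begin{proof}
Choose a $2$-approximation $S\to\LL_{U_0/\cF}$, with $S=0$ in the last case. We construct affines $U_0\to U_1\to\cdots$ over $\cF$ with $(U_{k+1})_{\leq k}=U_k$, together with cofibre sequences
\[
S\longrightarrow L_k:=\LL_{U_k/\cF}|_{U_0}\longrightarrow Q_k
\]
in which $Q_k$ is $(k+2)$-connective.

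Given stage $k$, put $j=k+2$ and $N=\pi_jQ_k$. Apply Lemma \ref{lem:extend} to $L_k\to Q_k\to N[j]$, and call the result $U_{k+1}$. It is $(k+1)$-truncated, with $k$-truncation $U_k$. The module $D=\LL_{U_k/U_{k+1}}|_{U_0}$ is $j$-connective, $\theta$ identifies $\pi_jD$ with $N$, and $\pi_{j+1}D=0$.

We have $L_{k+1}=\fib(L_k\to D)$. The composite $S\to D$ is null by Lemma \ref{lem:unob}. A nullhomotopy gives maps $S\to L_{k+1}$ and $\phi:Q_k\to D$, and the cofibre of the first is $Q_{k+1}:=\fib(\phi)$. The map $\theta\phi$ and the truncation map $Q_k\to N[j]$ agree on $L_k$. They are therefore homotopic, because $[S[1],N[j]]=0$. Hence $\pi_j(\phi)$ is an isomorphism. As $\pi_{j+1}D=0$, the module $Q_{k+1}$ is $(j+1)$-connective. This completes the construction.

The $U_k$ form the Postnikov tower of an affine $U\in\cA$, and nilcompleteness gives $U\to\cF$. By Proposition \ref{prop:rings}(3), the cofibre of $\LL_{U/\cF}|_{U_0}\to L_k$ is $(k+2)$-connective. So for any discrete module $N$ and $i\leq k$,
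\[
\Ext^i(\LL_{U/\cF}|_{U_0},N)\cong\Ext^i(L_k,N)\cong\Ext^i(S,N).
\]
Since $k$ is arbitrary, $\LL_{U/\cF}|_{U_0}$ is unobstructed. If $S=0$, it has no lowest non-zero homotopy module, so it vanishes.
\end{proof}

\begin{cor}\label{cor:unique}\leavevmode
\begin{enumerate}
\item If $V$ and $W$ are formally smooth over $X$, then any equivalence $t_0W\simeq t_0V$ over $X$ extends to an equivalence $W\simeq V$ over $X$.
\item Every formally smooth $V\to t_0X$ is the base change of a formally smooth $V'\to X$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Lemma \ref{lem:lift} gives an extension $W\to V$. Put $W_0=t_0W$ and let $N\in\bM_{W_0}^\hs$. As $W_0[N]$ is discrete, $\LL_{V/X}|_{W_0}\to\LL_{W/X}|_{W_0}$ induces an isomorphism on $\Ext^i(-,N)$ for $i\leq0$. For $i>0$ both groups vanish. Hence $\LL_{W/V}|_{W_0}=0$, and $W\to V$ is an equivalence by Lemma \ref{lem:lift}.

(2) The composite $t_0V\to V\to t_0X\to X$ is presmooth, by Proposition \ref{prop:rings}(3) and Lemma \ref{lem:approx}(1). Proposition \ref{prop:thicken} gives $V'$, and (1) identifies $V'\times_Xt_0X$ with $V$.
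\end{proof}

\section{Smooth Geometries}\label{sec:smooth}

\subsection{Conditions on Affines}

\begin{defn}\label{def:smooth}
A geometry is \emph{smooth} if it satisfies the following two conditions.
\begin{itemize}
\item[(P1)] For each $V\to X$ in $\bP$ there is a $\tau$-cover $\{W_i\to V\}$ with every $W_i\to X$ formally smooth.
\item[(P2)] A formally smooth morphism whose truncation is in $\bP^\hs$ is in $\bP$.
\end{itemize}
\emph{Covers lift along} a thickening $X\to X'$ if, for each $\tau$-cover $\{V_i\to X\}$, there is a $\tau$-cover $\{W_j\to X'\}$ such that every $W_j\times_{X'}X\to X$ factors through some $V_i$. We say that \emph{covers lift} if this holds for all thickenings.
\end{defn}

\begin{remark}
In a representability context, (P1) and (P2) come from the affine case of \cite[Definition 5.3.1(5)]{Sav}. Covers lift along square-zero extensions by the obstruction conditions \cite[Definition 4.3.2]{Sav}. Lifting along $t_0X\to X$ is not listed there, but it is needed at the end of the proof of \cite[Theorem 5.6.1]{Sav}, to see that the lifted atlas is covering. Assuming it loses nothing, since by Theorem \ref{thm:converse}(1) it follows from the conclusion of that theorem. It does not follow from the square-zero case (Example \ref{ex:postnikov}).
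\end{remark}

For the rest of this section the geometry is smooth.

\begin{lem}\label{lem:refine}\leavevmode
\begin{enumerate}
\item Each $V\to X$ in $\bP$ has a $\tau$-cover by formally smooth maps $W\to V$ with $\LL_{V/X}|_W$ unobstructed. The composites $W\to X$ are then formally smooth.
\item Each $V\to X$ in $\bP^\hs$ has a $\tau^\hs$-cover by maps $W\to V$ such that both $W\to V$ and $W\to X$ are presmooth.
\end{enumerate}
In particular, $\tau$-covers have formally smooth refinements and $\tau^\hs$-covers have presmooth refinements.
\end{lem}

\begin{proof}
(1) Apply (P1) to get $W_1\to V$ with $W_1\to X$ formally smooth. Apply it again to get $W\to W_1$ with $W\to V$ formally smooth. Since $[\LL_{W/V},\LL_{V/X}|_W[1]]=0$, the composite
\[
\LL_{V/X}|_W\longrightarrow\LL_{W_1/X}|_W\longrightarrow\LL_{W/X}
\]
has a retraction. So $\LL_{V/X}|_W$ is a retract of the unobstructed middle term.

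(2) Let $W\to X$ be formally smooth, or a presmooth map of discrete affines, and let $Z\to X$ with $Z$ discrete. Then $t_0(W\times_XZ)\to W\times_XZ\to Z$ is presmooth, by Proposition \ref{prop:rings}(3) and Lemma \ref{lem:approx}(1). So formally smooth maps have presmooth truncations, and presmooth maps are stable under base change in $\cA^\hs$. By (1), the claim holds for truncations of $\bP$-morphisms. If it holds for $V\to Y$ and $Y\to X$, with covers $\{V_a\}$ and $\{Y_b\}$, then it holds for the composite, with the cover $\{t_0(V_a\times_YY_b)\}$.
\end{proof}

\begin{lem}\label{lem:heartcovers}
Suppose that covers lift. Let $\{V_i\to T\}$ be a $\tau^\hs$-cover, $X$ an affine, and $t_0X\to T$ a map. There is a $\tau$-cover $\{W_j\to X\}$ such that each $t_0W_j\to T$ factors through some $V_i$.
\end{lem}

\begin{proof}
The families with this property, for all $X$ and all $t_0X\to T$, form a pre-topology on $\cA^\hs$. The truncation of a $\tau$-cover has the property: pull the cover back to $t_0X$ and lift it to $X$.
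\end{proof}

\subsection{Obstruction Theory of Geometric Stacks}

\begin{thm}\label{thm:forward}
If covers lift, then every $n$-geometric stack has an obstruction theory and is nilcomplete.
\end{thm}

\begin{proof}
We prove this by induction on $n$, together with the following statement.
\begin{itemize}
\item[$(*_n)$] If $\cG\to X$ is an $n$-$\bP$-morphism from a stack to an affine, and $Y\to\cG$ is a point, then $\LL_{\cG/X}|_Y$ is unobstructed on the members of a $\tau$-cover of $Y$.
\end{itemize}
For $n=-1$ the theorem is clear, and $(*_{-1})$ follows from Lemma \ref{lem:refine}(1).

Let $\cF$ be an $n$-geometric stack, $n\geq 0$, with atlas $\{U_i\to\cF\}$. Call $x:X\to\cF$ \emph{charted} if it has a lift $y$ to some $U_i$ such that the cotangent complex of $U_i\times_\cF X\to X$ at the section $y$ is unobstructed. Restrictions of charted points are charted. By $(*_{n-1})$, every point is $\tau$-locally charted.

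\emph{Step 1: monomorphisms.} The space of paths between two points of $\cF(Y)$ is the space of sections of $Y\times_{\cF\times\cF}\cF\to Y$. By induction, the source and target are infinitesimally cartesian and nilcomplete. Hence, for every square-zero extension $X\to X'$ and every affine $Y$, the maps
\[
\cF(X')\to\cF(X)\times_{\cF(X[M])}\cF(X)\qquad\text{and}\qquad\cF(Y)\to\widehat\cF(Y)
\]
are monomorphisms, that is, inclusions of components.

\emph{Step 2: $\cF$ is infinitesimally cartesian.} For $Y'\to X'$ put
\[
\cF'(Y')=\cF(Y'\times_{X'}X)\times_{\cF(Y'\times_{X'}X[M])}\cF(Y'\times_{X'}X).
\]
This is a stack on $\cA_{/X'}$. By Proposition \ref{prop:rings}(2) and Step 1, $\cF\to\cF'$ is a monomorphism. It therefore suffices to show that a point $x\in\cF'(X')$ lies in $\cF$ locally on $X'$. Let $x_1,x_2\in\cF(X)$ be its components. As covers lift, we may assume that $x_1$ is charted, with lift $y\in U(X)$, $U=U_i$, and unobstructed cotangent complex $L$.

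The space of lifts of $x$ to $U(X')=U(X)\times_{U(X[M])}U(X)$ is $\Phi_1\times_{\Phi_{12}}\Phi_2$. Here $\Phi_a$ is the space of lifts of $x_a$, and $\Phi_{12}$ is that of their common image in $\cF(X[M])$. Restriction along $X\to X[M]$ gives a map $\rho:\Phi_{12}\to\Phi_1$, and both composites $\Phi_a\to\Phi_{12}\to\Phi_1$ are equivalences. The fibre of $\rho$ over $y$ is $\Map(L,M)$, which is connected by Lemma \ref{lem:unob}. Hence $\Phi_1\times_{\Phi_{12}}\Phi_2$ is non-empty, and $x$ comes from $\cF(X')$.

\emph{Step 3: the cotangent complex.} For $x:X\to\cF$, let $\Omega_x=X\times_{\cF\times\cF}\cF$, with its unit section over $X$. It is $(n-1)$-geometric. Step 2, applied to the zero derivation into $M[1]$, gives
\[
\Der_\cF(x,M)\simeq\Omega\Der_\cF(x,M[1])\simeq\Map(\LL_{\Omega_x/X}|_X,M[1]).
\]
So $\LL_{\cF,x}=\LL_{\Omega_x/X}|_X[-1]$. These are compatible with all maps, because $\Omega_x$ commutes with base change. Thus $\cF$ has an obstruction theory.

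\emph{Step 4: $\cF$ is nilcomplete.} For $Y\to X$, put $Y_k=Y\times_XX_{\leq k}$ and $\cF''(Y)=\varprojlim_k\cF(Y_k)$. Then $\cF''$ is a stack on $\cA_{/X}$, with $\cF''(X)=\widehat\cF(X)$. The affine $Y_k$ need not be truncated, but $(Y_k)_{\leq j}=Y_{\leq j}$ for $k\geq j$. By Step 1 we obtain monomorphisms
\[
\cF(Y)\longrightarrow\cF''(Y)\longrightarrow\varprojlim_k\widehat\cF(Y_k)\simeq\widehat\cF(Y).
\]
Let $x\in\cF''(X)$. As covers lift, there is a cover of $X$ by affines $Y$ with $x|_{t_0Y}$ charted. By Lemmas \ref{lem:weak} and \ref{lem:lift}, the image of $x$ in $\widehat\cF(Y)$ lifts to $\widehat U_i(Y)=U_i(Y)$ for some $i$. So $x$ lies in the substack $\cF\subseteq\cF''$ locally, and hence globally.

\emph{Step 5: proof of $(*_n)$.} Locally, $Y\to\cG$ lifts to a member $W$ of an atlas with $W\to X$ in $\bP$. Then $\LL_{\cG/X}|_Y$ is the fibre of $\LL_{W/X}|_Y\to\LL_{W/\cG}|_Y$. These two modules are locally unobstructed, by $(*_{-1})$ and by $(*_{n-1})$ for $W\times_\cG Y\to Y$. We conclude by Lemma \ref{lem:unob}.
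\end{proof}

\subsection{Charts of the Truncation}

\begin{lem}\label{lem:two}
Let $\cF$ have an obstruction theory along the heart. If $t_0\cF$ is represented by $U\in\cA^\hs$, then $\LL_{U/\cF}$ is $2$-connective.
\end{lem}

\begin{proof}
Put $L=\LL_{U/\cF}$. For $N\in\bM_U^\hs$ the affine $U[N]$ is discrete, so $\Map(L,N)$ is contractible. Since $L$ is bounded below, it is $1$-connective. Apply Lemma \ref{lem:extend} to $\xi:L\to\pi_1(L)[1]$. The resulting $U'$ is discrete, so $U'\to\cF$ factors through $U$, and this gives a retraction of $U\to U'$ over $\cF$. Thus $\LL_{U'/\cF}|_U\to L$ has a section. As $\xi$ vanishes on its source, $\xi=0$ and $\pi_1L=0$.
\end{proof}

\begin{prop}\label{prop:charts}
Let $\cF$ have an obstruction theory along the heart, let $U\in\cA^\hs$, and let $U\to t_0\cF$ be in $m$-$\bP^\hs$. Then $U$ has a $\tau^\hs$-cover whose members are presmooth over $\cF$.
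\end{prop}

\begin{proof}
We use induction on $m\geq-1$, for all $\cF$ at once. By Lemma \ref{lem:formal}(1), we may at any point replace $U$ by the members of a $\tau^\hs$-cover.

\emph{Step 1: charts of the fibres.} Let $T\to\cF$ be a point with $T$ discrete, and put $\cG=U\times_\cF T$. We claim that $t_0\cG$ has a covering family of discrete affines $W$ which are presmooth over both $\cG$ and $T$.

If $m=-1$, then $t_0\cG$ is affine, it is presmooth over $\cG$ by Lemma \ref{lem:two}, and its map to $T$ is in $\bP^\hs$. If $m\geq0$, then $t_0\cG$ has an $m$-atlas whose maps to $T$ are in $\bP^\hs$. By induction we can refine it so that its members are presmooth over $\cG$. In both cases, a further refinement by Lemma \ref{lem:refine}(2) proves the claim.

\emph{Step 2: we may assume that $\LL_{U/\cF}$ is $1$-approximable.} Take $T=U$ in Step 1. By Lemma \ref{lem:approx}(2),
\[
\LL_{\cG/T}|_W=\fib(\LL_{W/T}\to\LL_{W/\cG})
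\]
is $1$-approximable. The restriction of $\LL_{\cG/T}$ along the diagonal $U\to\cG$ is $\LL_{U/\cF}$. Choose a $\tau^\hs$-cover by presmooth maps $Y\to U$, on each of which the diagonal lifts to some $W$. Then $\LL_{U/\cF}|_Y$ is $1$-approximable, and so is $\LL_{Y/\cF}$ by Lemma \ref{lem:approx}(1). Replace $U$ by $Y$.

\emph{Step 3: the versal extension.} Let $\xi:\LL_{U/\cF}\to N_0[1]$ be as in Lemma \ref{lem:approx}(3). Lemma \ref{lem:extend} gives a square-zero extension $i:U\to U'$ over $\cF$, with $U'$ discrete. Apply Step 1 with $T=U'$, and lift the point $(\mathrm{id},i):U\to U\times_\cF U'$ locally. This gives a $\tau^\hs$-cover by presmooth maps $z:Z\to U$, each of which fits in a commutative diagram over $\cF$
\[
\begin{tikzcd}
&Z\ar[dl,"z"']\ar[d,"w"]\ar[r,"z"]&U\ar[d,"i"]\\
U&W\ar[l,"p"]\ar[r,"q"']&U'
\end{tikzcd}
\]
with $q$ presmooth.

Fix $N\in\bM_Z^\hs$. For a discrete affine $Y$ under $Z$ and over $\cF$, put $E(Y)=\Ext^1(\LL_{Y/\cF}|_Z,N)$. This is covariant in $Y$. By the transitivity sequence, $E$ sends presmooth maps to injections. Moreover $E(i)=0$, because every class in $E(U)$ factors through $\xi$, and $\xi$ vanishes on $\LL_{U'/\cF}|_U$.

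Now $E(q)E(w)=E(i)E(z)=0$ and $E(q)$ is injective, so $E(w)=0$. On the other hand $E(p)E(w)=E(z)$ is injective. Hence $E(Z)=\Ext^1(\LL_{Z/\cF},N)=0$. Since $\LL_{Z/\cF}$ is $1$-approximable, it is $2$-approximable by Lemma \ref{lem:approx}(4).
\end{proof}

\section{Representability}\label{sec:rep}

\subsection{The Representability Theorem}

\begin{thm}\label{thm:main}
Let $(\cA,\bM,\tau,\bP)$ be a smooth geometry in which covers lift. For a stack $\cF$ and $n\geq-1$, the following are equivalent.
\begin{enumerate}
\item $\cF$ is $n$-geometric.
\item $t_0\cF$ is $n$-geometric, and $\cF$ is nilcomplete and has an obstruction theory.
\item $t_0\cF$ is $n$-geometric, and $\cF$ is nilcomplete and has an obstruction theory along the heart.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:formal}(2) and Theorem \ref{thm:forward} show that (1) implies (2). Lemma \ref{lem:weak} shows that (2) implies (3). We prove that (3) implies (1) by induction on $n$, together with the following statement for $n\geq0$.
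\begin{itemize}
\item[$(\dagger_n)$] After its members are replaced by $\tau^\hs$-covers, any $n$-atlas of $t_0\cF$ is the truncation of an $n$-atlas $\{U_i\to\cF\}$ with every $\LL_{U_i/\cF}|_{t_0U_i}$ unobstructed.
\end{itemize}

Let $n=-1$. Lemma \ref{lem:two} and Proposition \ref{prop:thicken} give an affine $U\to\cF$ with $t_0U\simeq t_0\cF$ and $\LL_{U/\cF}|_{t_0U}=0$. By Lemma \ref{lem:lift} and nilcompleteness, $U\simeq\cF$.

Let $n\geq0$. For an affine $X\to\cF\times\cF$, the stack $X\times_{\cF\times\cF}\cF$ satisfies (3) with $n-1$ in place of $n$. So the diagonal of $\cF$ is $(n-1)$-representable. Take an $n$-atlas of $t_0\cF$. By Proposition \ref{prop:charts} we may refine it so that its members are presmooth over $\cF$. By Proposition \ref{prop:thicken}, it is then the truncation of a family $\{U_i\to\cF\}$ with every $\LL_{U_i/\cF}|_{t_0U_i}$ unobstructed. It remains to show that this family is an $n$-atlas.

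\emph{Each $U_i\to\cF$ is in $(n-1)$-$\bP$.} Let $X\to\cF$ be a point and put $\cG=U_i\times_\cF X$. By induction, $\cG$ is $(n-1)$-geometric. By base change, $\LL_{\cG/X}$ is unobstructed at every discrete point of $\cG$.

If $n=0$, then $\cG\to X$ is a formally smooth map of affines with truncation in $\bP^\hs$. It is in $\bP$ by (P2). If $n\geq1$, apply $(\dagger_{n-1})$ to an atlas of $t_0\cG$ whose maps to $t_0X$ are in $\bP^\hs$. Let $W$ be a member of the resulting atlas of $\cG$. Then $\LL_{W/X}|_{t_0W}$ is an extension of the unobstructed modules $\LL_{W/\cG}|_{t_0W}$ and $\LL_{\cG/X}|_{t_0W}$. So $W\to X$ is formally smooth with truncation in $\bP^\hs$, and it is in $\bP$ by (P2).

\emph{The family is covering.} Let $x:X\to\cF$ be a point. By Lemma \ref{lem:heartcovers}, after passing to a $\tau$-cover of $X$ we may assume that $x|_{t_0X}$ lifts to some $t_0U_i$. By Lemma \ref{lem:lift} and nilcompleteness, $x$ lifts to $U_i$.
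\end{proof}

\subsection{Necessity of the Lifting Condition}

Consider one further condition on $\bP$.
\begin{itemize}
\item[(P3)] For every square-zero extension $X\to X'$, each formally smooth $\bP$-morphism to $X$ is the base change of a $\bP$-morphism to $X'$.
\end{itemize}

\begin{thm}\label{thm:converse}
In a smooth geometry, suppose that every $0$-geometric substack of an affine is infinitesimally cartesian and nilcomplete.
\begin{enumerate}
\item Covers lift along all maps $t_0X'\to X'$.
\item If \textup{(P3)} holds, then covers lift along all square-zero extensions.
\end{enumerate}
Consequently, for a smooth geometry satisfying \textup{(P3)}, the equivalence of (1) and (2) in Theorem \ref{thm:main} holds for all $n$ if and only if it holds for $n=0$, if and only if covers lift.
\end{thm}

\begin{proof}
Let $X\to X'$ be the thickening and $\{V_i\to X\}$ a $\tau$-cover. By Lemma \ref{lem:refine} we may assume that its members are formally smooth. Each is the base change of a $\bP$-morphism $V_i'\to X'$. In case (1) this follows from Corollary \ref{cor:unique}(2) and (P2), and in case (2) it is (P3).

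Let $\cF\subseteq X'$ be the substack of maps $Y\to X'$ which $\tau$-locally factor through some $V_i'$. Since $\cF\to X'$ is a monomorphism, the diagonal of $\cF$ is $(-1)$-representable, and $V_i'\times_\cF Y=V_i'\times_{X'}Y$ for each $Y\to\cF$. So $\{V_i'\to\cF\}$ is a $0$-atlas, and $\cF$ is $0$-geometric.

The map $X\to X'$ lies in $\cF$. In case (2), the identity of $X'$ then lies in $\cF$, because $\cF$ is infinitesimally cartesian. In case (1), the same argument shows inductively that each $X'_{\leq k}\to X'$ lies in $\cF$, and the identity does so by nilcompleteness. Hence there is a $\tau$-cover of $X'$ whose members factor through the $V_i'$. Its base change to $X$ refines $\{V_i\to X\}$.

The last assertion follows by combining this with Theorem \ref{thm:main}.
\end{proof}

\begin{exmp}\label{ex:postnikov}
The criterion can fail even if $\bP$ is the class of smooth morphisms and covers lift along square-zero extensions. Let $\cA$ consist of all derived affine schemes over $R=\mathbb{Q}[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$, with all bounded below modules. Call $X$ \emph{special} if there is a finite chain of square-zero extensions $X_0\to\dots\to X_r=X$ such that $X_0\to\Spec R$ factors through the closed point $\Spec\mathbb{Q}$. By Proposition \ref{prop:rings}(2), an affine mapping to a special affine is special. So the equivalences and the Zariski covers of special affines form a pre-topology. It defines a smooth geometry in which covers lift along square-zero extensions.

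Let $A$ be the Koszul algebra $R[t][e_1,e_2,\dots]$ with $de_i=x_i$. Then $\pi_*A$ is the exterior algebra over $\mathbb{Q}[t]$ on the classes $x_ie_i$. These classes vanish in $A\otimes_R\mathbb{Q}$, and the ideal they generate is not nilpotent. A square-zero extension has square-zero kernel on homotopy rings, so $\Spec A$ is not special, and it has only trivial covers. Its truncation $\Spec\mathbb{Q}[t]$ is special, and the cover by $\{t\neq0\}$ and $\{t\neq1\}$ does not lift. By Theorem \ref{thm:converse}(1), the criterion fails for $n=0$.
\end{exmp}

\begin{exmp}
Nor can (P1) simply be omitted from Theorem \ref{thm:main}. Take all derived affine schemes, the trivial topology, and all morphisms for $\bP$. Then (P2) holds and covers lift. The image of $\Spec\mathbb{F}_p\to\Spec\ZZ$ is $0$-geometric. It is not infinitesimally cartesian, since it has no $\ZZ/p^2$-point.
\end{exmp}

\section{Derived Analytic Geometries}\label{sec:examples}

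In this section $\cA=\cR^{op}$, and $\bM$ consists of all bounded below modules. A morphism is then formally smooth exactly when its cotangent complex is projective.

\subsection{Deforming Formally Smooth Morphisms}

We use the following form of Nakayama's lemma. Let $A'\to A$ be a square-zero extension or an equivalence on $\pi_0$, and let $N$ be a bounded below $A'$-module. If $A\otimes_{A'}N$ is $m$-connective, then so is $N$. In the second case, base change does not alter the lowest homotopy module. In the first case, there is a cofibre sequence
\begin{equation}\label{eq:nak}
\Omega M\otimes_A(A\otimes_{A'}N)\longrightarrow N\longrightarrow A\otimes_{A'}N.
\end{equation}

\begin{lem}\label{lem:deform}
Let $X\to X'$ be a thickening. Every formally smooth $V\to X$ is the base change of a formally smooth $V'\to X'$. If $\LL_{V/X}$ is zero, or is a retract of a finite free module, then the same holds for $\LL_{V'/X'}$.
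\end{lem}

\begin{proof}
For $X=t_0X'$, existence is Corollary \ref{cor:unique}(2). Otherwise let $X'=\Spec A'$ with $A'=A\oplus_d\Omega M$, and let $V=\Spec B$. Since $[\LL_{B/A},(B\otimes_AM)[1]]=0$, the derivation $d$ extends to a derivation of $B$ into $B\otimes_AM$. Let $B'$ be the resulting square-zero extension, and put $C=B'\otimes_{A'}A$.

By Proposition \ref{prop:rings}(2), there is a map from the cofibre sequence $B'\to C\to C\otimes_AM$ to the cofibre sequence $B'\to B\to B\otimes_AM$. So the cofibre $K$ of $C\to B$ satisfies $K\simeq K\otimes_C(C\otimes_AM)$. As $K$ is connective and $M$ is $1$-connective, $K=0$ and $C\simeq B$. (For analytic rings, both $B$ and $C$ have the structure induced from $B'$.) By \eqref{eq:nak}, every discrete $B'$-module is an extension of two connective $B$-modules. Hence $\LL_{B'/A'}$ is unobstructed.

For the last assertion, vanishing lifts by Nakayama's lemma. A split surjection from a finite free module onto $\LL_{V/X}$ lifts to a map to $\LL_{V'/X'}$. The cofibre of the lift is $1$-connective by Nakayama's lemma, so the lift has a section.
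\end{proof}

For a class $\bS$ of morphisms, let $\bS^\tau$ consist of those $V\to X$ admitting a $\tau$-cover $\{W_i\to V\}$ with every $W_i\to X$ in $\bS$.

\begin{prop}\label{prop:recognise}
Let $\bS$ be a class of formally smooth morphisms, containing the equivalences and stable under composition and base change. Let $\tau$ be a pre-topology with covers in $\bS$, for which affines are stacks. Suppose that, for each thickening $X\to X'$, every $\bS$-morphism to $X$ and every $\tau$-cover of $X$ is the base change of one over $X'$. Then $(\cA,\bM,\tau,\bS^\tau)$ is a smooth geometry in which covers lift.
\end{prop}

\begin{proof}
Taking fibre products of covers shows that $\bP=\bS^\tau$ is stable under composition and base change. Condition (P1) and lifting of covers are immediate, so only (P2) remains.

Restrict an $\bS$-morphism with target $Y$ to $t_0Y$ and then extend it. This shows that its truncation is also the truncation of an $\bS$-morphism to any affine $X$ with $t_0X\simeq t_0Y$. The same holds for covers. Hence $t_0\bS$ is stable under composition, and the truncations of $\tau$-covers already form the pre-topology $\tau^\hs$. It follows that $(t_0\bS)^{\tau^\hs}$ is stable under composition, so it contains $\bP^\hs$.

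Let $V\to X$ be formally smooth with truncation in $\bP^\hs$. By the above, there is a $\tau$-cover $\{W_i\to V\}$ such that each $W_i\to X$ has the same truncation as an $\bS$-morphism to $X$. By Corollary \ref{cor:unique}(1), $W_i\to X$ is in $\bS$.
\end{proof}

We call $\bS$ a \emph{standard class} if it consists of all morphisms whose cotangent complex is, respectively, projective, a retract of a finite free module, or zero. By Lemma \ref{lem:deform}, these three classes satisfy the hypotheses on $\bS$ in Proposition \ref{prop:recognise}.

\begin{cor}\label{cor:canonical}
Let $\bS$ be a standard class. Let $\tau$ consist of the families of $\bS$-morphisms which cover in the canonical topology, that is, along every base change of which all affines satisfy descent. Then Theorem \ref{thm:main} holds for $(\tau,\bS^\tau)$.
\end{cor}

\begin{proof}
It suffices to show that a family over $X'$ is a canonical cover if its base change along a thickening $X\to X'$ is one. Let $T$ be an affine and $Y\to X'$ a map. In the square-zero case, $T(Y)$ is naturally the limit of the values of $T$ on the base changes of $Y$ to $X$, $X[M]$ and $X$, by Proposition \ref{prop:rings}(2). Descent holds over these three affines, and limits commute with limits. If $X=t_0X'$, this gives descent over every $X'_{\leq k}$. We then conclude in the same way from $T(Y)\simeq\varprojlim_kT(Y\times_{X'}X'_{\leq k})$.
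\end{proof}

\subsection{The Finite Homotopy Monomorphism Topology}

Let $\cR=\mathbf{DAlg}^{cn}(\cC)$. A cover in the finite homotopy monomorphism (or homotopy Zariski) topology $\mathbf{hm}^{fin}$ is a finite family $\{A\to B_i\}$ with $B_i\otimes_AB_i\simeq B_i$, whose base change functors are jointly conservative on connective modules \cite[Section 6.6]{Sav}. Note that $\LL_{B_i/A}\simeq\LL_{B_i\otimes_AB_i/B_i}=0$.

\begin{cor}\label{cor:hm}
Let $\cC$ be any derived algebraic context, $\bS$ a standard class, and $\tau=\mathbf{hm}^{fin}$. Then Theorem \ref{thm:main} holds for $(\tau,\bS^\tau)$ on the category of all connective affines. In particular, it holds for all simplicial commutative Ind-Banach algebras over any Banach ring.
\end{cor}

\begin{proof}
For a cover, the module $\bigotimes_i\fib(A\to B_i)$ is bounded below and is killed by base change to each $B_i$. So it vanishes, and $A\to\prod_iB_i$ is descendable. By \cite[Proposition 3.20]{Mat}, $A$ is the limit of the \v{C}ech nerve. Thus affines are stacks.

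Along a thickening $A'\to A$, extend each $B_i$ to $B_i'$ by Lemma \ref{lem:deform}. By Nakayama's lemma, $B_i'\otimes_{A'}B_i'\to B_i'$ is an equivalence and the family $\{A'\to B_i'\}$ is conservative. Now apply Proposition \ref{prop:recognise}. For the Ind-Banach context, see \cite[Section 3.2]{Sav}.
\end{proof}

\begin{exmp}\label{ex:nonflat}
These geometries need not be representability contexts, even for simplicial commutative algebras over a field $K$. Let $D=K[x^q:q\in\mathbb{Q}_{\geq0}]$, with augmentation ideal $\mathfrak m$. Put $A=D\times_KD$, $J_1=\mathfrak m\times0$ and $J_2=0\times\mathfrak m$. The module $J_1$ is the sequential colimit of copies of $A$ along multiplication by $(x^{1/r-1/(r+1)},0)$. Hence $J_1\otimes_AA/J_1=0$ and $J_1\otimes_AJ_2=0$, and symmetrically for $J_2$. So $\{A\to A/J_i\}$ is an $\mathbf{hm}^{fin}$-cover.

Let $B$ be the quotient of $A$ by the element $(x,x)$. The element $(x,0)$ is non-zero in $B$, but it vanishes in both $B/J_iB$. So the truncation of the affine line is not a $\tau^\hs$-sheaf, and the inclusion of the discrete affines is not continuous.
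\end{exmp}

\subsection{Analytic Stacks}

Let $\cR$ be the category of analytic rings over an analytic ring $R$. Analytic stacks, including the affine ones, satisfy descent for $!$-covers, and $!$-covers are stable under base change \cite[Section 6.3]{RC2}.

Fix a collection of \emph{models}, by which we mean formally smooth morphisms $V\to T$ of affines with $T$ formally smooth over $R$. Fix also a collection of $!$-covers whose members are models. Let $\bS$ consist of the equivalences and the finite composites of base changes of models. Let $\tau$ be the pre-topology generated by the chosen covers.

\begin{cor}\label{cor:analytic}
An analytic stack $\cF$ over $R$ is $n$-geometric for $(\tau,\bS^\tau)$ if and only if $t_0\cF$ is $n$-geometric, $\cF$ is nilcomplete, and $\cF$ has an obstruction theory along the heart. The same holds, for the same $\tau$, if $\bS$ is replaced by a standard class containing the models.
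\end{cor}

\begin{proof}
We check the extension hypothesis of Proposition \ref{prop:recognise}. Let $X\to X'$ be a thickening and $T$ the target of a model. Every map $X\to T$ extends to $X'$. For $X=t_0X'$ this is Lemma \ref{lem:lift}, and for a square-zero extension the obstruction lies in $[\LL_T|_X,M]=0$. So base changes of models and of the chosen covers extend.

It remains to treat composites. Suppose that $V\to X$ has been extended to $V'\to X'$. In the square-zero case $V\to V'$ is again a square-zero extension, and we continue. If $X=t_0X'$, we restrict the next morphism or cover from $V$ to $t_0V=t_0V'$, and extend it to $V'$. By Corollary \ref{cor:unique}(1), its base change to $V$ is the one we started with.
\end{proof}

\begin{exmp}
Let $R=\ZZ_\square$ be the solid integers. For $r\geq 1$, consider the smooth ring $D=\ZZ[f_1,\dots,f_r,g_1,\dots,g_r]/(\sum f_ig_i-1)$. The rational localisations
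\[
(D,\ZZ)_\square\longrightarrow\big(D[1/f_i],\ZZ[f_1/f_i,\dots,f_r/f_i]\big)_\square,\qquad1\leq i\leq r,
\]
form a finite open cover \cite[Lectures IX and X]{Sch0}, hence a $!$-cover. Their cotangent complexes vanish, and that of $(D,\ZZ)_\square$ is finite projective. So they are models, and Corollary \ref{cor:analytic} applies to the topology of rational covers on all solid affinoids. No finiteness or sheafiness condition on the affinoids is needed. Formally smooth maps of solid affinoids are studied in \cite[Section 3]{RC1}.
\end{exmp}

\appendix
\section{Proof of Proposition \ref{prop:rings}}\label{app}

\subsection{Derived Algebraic Contexts}

The next two estimates are known for simplicial commutative rings \cite[Propositions 25.2.4.1 and 25.3.6.1]{SAG}. A version of the first is a hypothesis in \cite[Definition 4.5.2]{Sav}. We check that they hold in every derived algebraic context.

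\begin{lem}\label{lem:lsym}
If $E\in\cC$ is $m$-connective and $m,r\geq2$, then $\LSym^r(E)$ is $(m+2)$-connective.
\end{lem}

\begin{proof}
Let $G(E)$ be the cofibre of $(E^{\otimes r})_{h\Sigma_r}\to\LSym^r(E)$. The functor $G$ preserves sifted colimits, and $G(0)=0$. For $E\in\cC^0$ the map is the projection onto $\pi_0$, so $G(E)$ is $2$-connective. Hence $G(\cC_{\geq0})\subseteq\cC_{\geq2}$.

The bar construction writes $G(E[1])$ as the realisation of $[q]\mapsto G(E^{\oplus q})$, which vanishes for $q=0$. By induction, $G(\cC_{\geq m})\subseteq\cC_{\geq m+2}$. Finally, $(E^{\otimes r})_{h\Sigma_r}$ is $rm$-connective, and $rm\geq m+2$.
\end{proof}

\begin{lem}\label{lem:hurewicz}
Suppose that $A\to B$ has $m$-connective cofibre $K$, with $m\geq2$. The map $\epsilon:B\otimes_AK\to\LL_{B/A}$ induced by the universal derivation has $(m+2)$-connective fibre.
\end{lem}

\begin{proof}
For an augmented connective $B$-algebra $D$, let $I(D)$ be its augmentation ideal and let $\Phi(D)$ be the fibre of $I(D)\to B\otimes_D\LL_{D/B}$. For $D=B\otimes_AB$ this map is $\epsilon$. So it suffices to show that $\Phi(D)$ is $(m+2)$-connective whenever $I(D)$ is $m$-connective.

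Both $I$ and $\Phi$ preserve sifted colimits, and $I$ is monadic over $\cC_{\geq0}$, with left adjoint $E\mapsto B\otimes\LSym(E)$. By Lemma \ref{lem:lsym}, the monad preserves $m$-connective objects. The bar resolution therefore reduces us to $D=B\otimes\LSym(E)$ with $E$ $m$-connective. In that case $\Phi(D)\simeq B\otimes\bigoplus_{r\geq2}\LSym^r(E)$, and Lemma \ref{lem:lsym} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rings} for $\mathbf{DAlg}^{cn}(\cC)$]
(1) The category $\cC_{\geq0}$ consists of the product-preserving presheaves on $\cC^0$. Limits and truncations of connective algebras and modules are computed pointwise on $\cC^0$, and the claims follow.

(2) The forgetful functor preserves limits. Regard \eqref{eq:sqz} as a square of algebras under $A'$ and over $A$. Its base change is a square under $B'$ and over $B$, and is still a pullback because base change of modules is exact. The map $s$ becomes the zero derivation $B\to B\oplus(B\otimes_AM)$. The map $d$ becomes another section of the augmentation, that is, a derivation.

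(3) This is immediate from Lemma \ref{lem:hurewicz}.

(4) Here $K\simeq M$, and the composite of $\epsilon$ with $\LL_{A/A'}\to M$ is the action map $A\otimes_{A'}M\to M$. The action map has an $A'$-linear section with cofibre $M\otimes_{A'}M$, so its fibre is $2m$-connective. Since $2m\geq m+2$, the claim follows from Lemma \ref{lem:hurewicz}.

(5) Write the map as $A\to B$, with cofibre $K$ concentrated in degree $m=k+2$. By Lemma \ref{lem:hurewicz}, $K\to\tau_{\leq m}\LL_{B/A}$ is an equivalence. This gives an $A$-linear derivation $d$ of $B$ into $K$, and so a map $A\to B\oplus_d\Omega K$ over $B$. It induces an equivalence on the cofibres of the maps to $B$, so it is an equivalence.
\end{proof}

\subsection{Analytic Rings}\label{app:analytic}

An analytic ring $A$ is a light condensed animated ring $A^\triangleright$ together with a full subcategory $\Mod_A$ of \emph{complete} $A^\triangleright$-modules. This subcategory contains $A^\triangleright$ and is stable under limits, colimits and internal Hom from arbitrary modules. Its left adjoint, completion, preserves connective objects. A morphism is a map of condensed rings along which complete modules restrict to complete modules. We use the following facts; see \cite[Lecture XII]{Sch} and \cite[Section 4]{RC2} for (a)--(c), and \cite[Section 3.4]{RC1} or \cite[Theorem C]{BHK} for (d).
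\begin{itemize}
\item[(a)] A module is complete if and only if its homotopy modules are.
\item[(b)] Analytic rings have colimits. Suppose that $B$ has the structure \emph{induced} from $A$, meaning that its modules are complete exactly when they are complete over $A$. Then a pushout $C\otimes_AB$ has the structure induced from $C$, and its underlying ring is the completed base change of $B^\triangleright$.
\item[(c)] If a map of condensed animated rings is surjective on $\pi_0$ with nilpotent kernel, then induction is a bijection between analytic structures on the source and on the target. (Here the rings themselves are not required to be complete.)
\item[(d)] $\LL_{B/A}$ is the completion of $\LL_{B^\triangleright/A^\triangleright}$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:rings} for analytic rings]
The proposition holds for light condensed animated rings. Part (1) follows from exactness of countable products. Lemma \ref{lem:hurewicz} can be checked on stalks, since the topos is coherent and so has enough points. Parts (2)--(5) then follow as above.

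Let $A'\to A$ be a map of analytic rings as in (c), with $A$ induced from $A'$ and with kernel $J$ on $\pi_0$. A discrete complete $A'$-module $N$ has a finite filtration by the complete submodules $\underline{\mathrm{Hom}}(\pi_0A'/J^i,N)$, whose graded pieces are complete $A$-modules. By (a), a map of condensed rings $B^\triangleright\to A'^\triangleright$ is therefore a morphism $B\to A'$ if and only if its composite to $A$ is a morphism.

Using (c), give a square-zero extension of $A^\triangleright$ by a complete module the structure corresponding to that of $A$. Do the same for the limit of a tower as in (1), starting from $A_0$. These rings are complete, by stability under extensions and by (a). The previous paragraph shows that they are the required limits in analytic rings. This proves (1) and (5).

All corners of \eqref{eq:sqz} have the structure induced from $A'$. So by (b), the proof of (2) goes through unchanged. Finally, (3) and (4) follow from (d), because completion preserves connectivity and $M$ is complete.
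\end{proof}

\end{document}
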